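\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\wt{\operatorname{wt}}
\newcommand\Par{\operatorname{Par}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

\title{Positivity in $q$ of Koornwinder moments of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rains conjectured that the numerators of the Koornwinder moments at $t=q$ have nonnegative coefficients in the fugacity $\xi$, the asymmetry $q$, and the boundary rates $\alpha,\beta,\gamma,\delta$ of the open exclusion process. We prove positivity in $\xi$ and $q$ for all partitions, and for all skew shapes, whenever the rates satisfy $\gamma\delta=0$ and $\alpha\beta(\alpha+\beta+\gamma+\delta)\ge(\alpha+\delta)(\beta+\gamma)$. When $\gamma\delta=0$, this inequality is necessary and sufficient for the partition functions to be coefficientwise Hankel totally positive. We also show that no single planar network with nonnegative polynomial weights produces the one-row numerators, or the one-column numerators. The full conjecture is not settled here.
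\end{abstract}

\maketitle

\section{Introduction}

In the asymmetric simple exclusion process (ASEP) with open boundaries, particles hop along $n$ sites at rates $1$ and $q$, and they enter and leave at the two ends at rates $\alpha,\beta,\gamma,\delta$. Uchiyama, Sasamoto, and Wadati \cite{USW} expressed its partition function $Z_n$ through the Askey--Wilson weight. Corteel and Williams \cite{CW11} then showed that the numerator of $Z_n$ is a generating function for staircase tableaux, in which a fugacity $\xi$ records the number of particles.

The \emph{Koornwinder moments} $M_\lambda$ of \cite{CW18} are multivariate versions of $Z_n$. They are the averages of Schur polynomials for the Koornwinder weight at $t=q$. Rains \cite[Conjecture~4.4]{CW18} conjectured that the numerator of every $M_\lambda$ has nonnegative coefficients in $\xi,\alpha,\beta,\gamma,\delta,q$. Cho, Kim, Kim, Lee, Liu, and Song \cite[Conjecture~4.7]{CKKLLS} extended the conjecture to the skew moments $M_{\lambda,\mu}$ under several specializations, including $\gamma=0$ and $\delta=0$. The skew conjecture for $\gamma=\delta=0$ goes back to Kim \cite[Conjecture~2.12]{Kim}.

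Earlier work restricts either the shape or the parameters:
\begin{itemize}
\item One-row shapes were treated by Corteel, Mandelshtam, and Williams \cite{CMW}, and one-column shapes by Cho, Kim, and Kim \cite{CKK}.
\item All shapes were treated at $(\xi,q)=(1,0)$ and $(\xi,q)=(1,1)$ in \cite{CKKLLS}.
\item For $\gamma=\delta=0$, Kim \cite[Proposition~2.13]{Kim} treated all shapes when $\alpha=1$ or $\beta=1$, and in some degenerate limits.
\end{itemize}

In this paper, we keep the shape arbitrary, keep $\xi$ and $q$ as indeterminates, and fix real rates with $\alpha,\beta>0$, $\gamma,\delta\ge0$, and $\gamma\delta=0$. Our main result (Theorem~\ref{thm:main}) is that every $M_{\lambda,\mu}$ has nonnegative coefficients in $\xi$ and $q$ provided that
\begin{equation}\label{eq:fan}
\alpha\beta(\alpha+\beta+\gamma+\delta)\ge(\alpha+\delta)(\beta+\gamma).
\end{equation}
Moreover, \eqref{eq:fan} holds if and only if all minors of the Hankel matrix $(Z_{i+j})$ have nonnegative coefficients. For $\gamma=\delta=0$, the condition reads $\alpha+\beta\ge1$, which is the closed fan region of the totally asymmetric process. In that case we also show that every numerator is a polynomial with nonnegative integer coefficients in $\xi,\alpha,\beta,q$ and the single additional quantity $\alpha+\beta+q-1$ (Theorem~\ref{thm:semiring}).

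These results fall short of Rains' conjecture. Theorem~\ref{thm:main} treats the rates as numbers, and it says nothing about $M_\lambda$ when $\gamma\delta\ne0$ or when \eqref{eq:fan} fails.

The usual way to prove such statements is to apply the Lindstr\"om--Gessel--Viennot lemma to a planar network with positive weights. The authors of \cite{CKK} remarked that their numerators do not seem to come from one lattice serving all degrees. We prove that there is indeed no such planar network, even for $\gamma=\delta=0$ and $q=1$ (Theorem~\ref{thm:no-network}). Our formula therefore uses nonintersecting paths in which neighboring level steps are weighted together rather than one at a time.

\begin{remark}
Deducing the total positivity of a moment matrix from that of a tridiagonal matrix is a standard method; see \cite{CLW,PSZ}, and see \cite{XZ} for a recent application. What has to be supplied is the positivity of the particular tridiagonal matrix. We obtain it from two expansions of its principal minors, one for $\beta\le1$ and one for $\beta\ge1$. The first starts from an identity that is due to Kim \cite[Section~3.1]{Kim} when $\gamma=0$.
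\end{remark}

Section~\ref{sec:prelim} fixes notation and computes the recurrence coefficients. Section~\ref{sec:formula} states the main results and the combinatorial formulas behind them, and Section~\ref{sec:proof} contains the proofs. Section~\ref{sec:obstructions} rules out two natural approaches to the full conjecture.

\section{Preliminaries}\label{sec:prelim}

Let $\Par_m$ be the set of sequences $\lambda=(\lambda_1\ge\dots\ge\lambda_m\ge0)$ of integers, and let $|\lambda|=\lambda_1+\dots+\lambda_m$. We write
\[
[n]=\frac{1-q^n}{1-q},\qquad (q;q)_n=\prod_{i=1}^n(1-q^i),\qquad
\qbinom{n}{k}=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}.
\]
For a matrix $T$, the minor with row set $I$ and column set $I'$ is denoted by $T[I,I']$.

Let $P_n^{\mathrm{AW}}(x;a,b,c,d\,|\,q)$ be the monic Askey--Wilson polynomial \cite[Section~14.1]{KLS}. It is symmetric in $a,b,c,d$. These parameters are related to the rates by
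\begin{equation}\label{eq:rates}
\alpha=\frac{1-q}{(1+a)(1+c)},\qquad \beta=\frac{1-q}{(1+b)(1+d)},\qquad
\gamma=-ac\,\alpha,\qquad \delta=-bd\,\beta.
\end{equation}
We use the normalization of \cite{CKK,CKKLLS}.

\begin{definition}\label{def:moments}
The \emph{rescaled Askey--Wilson polynomials} are
\[
P_n(x)=\left(\frac{2\sqrt\xi}{1-q}\right)^n
P_n^{\mathrm{AW}}\left(\frac{(1-q)x-1-\xi}{2\sqrt\xi};
\frac a{\sqrt\xi},\,b\sqrt\xi,\,\frac c{\sqrt\xi},\,d\sqrt\xi\,\middle|\,q\right).
\]
Their \emph{mixed moments} $\sigma_{n,k}$ and \emph{coefficients} $\nu_{n,k}$ are defined by
\[
x^n=\sum_{k}\sigma_{n,k}P_k(x),\qquad P_n(x)=\sum_k\nu_{n,k}x^k.
\]
For $\lambda,\mu\in\Par_m$, the \emph{skew Koornwinder moment} is
\[
M_{\lambda,\mu}=\det(\sigma_{\lambda_i+m-i,\,\mu_j+m-j})_{i,j=1}^m .
\]
We put $M_\lambda=M_{\lambda,(0^m)}$ and $Z_n=\sigma_{n,0}$.
\end{definition}

The quantity $Z_n$ is the fugacity partition function of the ASEP on $n$ sites, and $\sigma_{n,k}$ is that of the two-species ASEP with $k$ light particles; see \cite[Section~3]{CKKLLS}. The $M_{\lambda,\mu}$ are exactly the minors of the matrix $\sigma=(\sigma_{n,k})_{n,k\ge0}$. With the denominator determined in \cite{CKKLLS}, the conjecture takes the following form.

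\begin{conjecture}[Rains]\label{conj:rains}
For every $\lambda\in\Par_m$,
\[
M_\lambda\prod_{i=1}^m\prod_{j=1}^{\lambda_i}\bigl(\alpha\beta-\gamma\delta q^{2m-2-i+j}\bigr)
\in\mathbb Z_{\ge0}[\xi,\alpha,\beta,\gamma,\delta,q].
\]
\end{conjecture}

Exchanging $(a,c)$ with $(b,d)$ in Definition~\ref{def:moments}, and replacing $(x,\xi)$ by $(x/\xi,1/\xi)$, gives the particle-hole symmetry
\begin{equation}\label{eq:symmetry}
\sigma_{n,k}(\xi;\alpha,\beta,\gamma,\delta;q)
=\xi^{n-k}\sigma_{n,k}(1/\xi;\beta,\alpha,\delta,\gamma;q).
\end{equation}
It exchanges the cases $\gamma=0$ and $\delta=0$, so we may concentrate on the latter.

Assume that $\delta=0$, and take $d=0$. Put
\begin{gather*}
A=\frac1\alpha,\qquad B=\frac1\beta,\qquad C=\frac\gamma\alpha,\\
w=1-(1-q)B,\qquad B_n=[n]+Bq^n,\qquad z_n=\xi+Cq^n.
\end{gather*}
For $n\ge0$ in the first identity and $n\ge1$ in the second, we have
\begin{equation}\label{eq:w}
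B_n=B+w[n],\qquad w[n]=1-B+qB_{n-1}.
\end{equation}
We also need the polynomials
\begin{equation}\label{eq:UV}
\begin{aligned}
U_n&=[n](1+Cwq^n), & V_n&=w[n]z_n,\\
U_n'&=[n](1+Cwq^{n-1}),\qquad & V_n'&=w[n]z_{n-1},
\end{aligned}
\end{equation}
all of which vanish for $n=0$, and
\begin{equation}\label{eq:XYK}
X_n=Aq^n+U_n',\qquad Y_n=z_nB_n,\qquad K_n=A(B-1)q^{n-1}z_{n-1}.
\end{equation}

\begin{lemma}\label{lem:recurrence}
If $\delta=0$, then $xP_n=P_{n+1}+f_nP_n+g_nP_{n-1}$, where $P_{-1}=0$ and
\begin{align}
f_n&=X_n+Y_n &&(n\ge0),\label{eq:f}\\
g_n&=z_{n-1}\bigl(U_n'B_{n-1}+Aq^{n-1}w[n]\bigr)=Y_{n-1}X_n-K_n &&(n\ge1).\label{eq:g}
\end{align}
\end{lemma}

\begin{proof}
For $d=0$, the Askey--Wilson polynomials are the continuous dual $q$-Hahn polynomials. Rescaling their recurrence \cite[Section~14.3]{KLS} gives
\begin{align*}
(1-q)f_n&=1+\xi+(a+c+\xi b)q^n+abc\,q^{n-1}(1-q^n-q^{n+1}),\\
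(1-q)^2g_n&=(1-q^n)(\xi-acq^{n-1})(1-abq^{n-1})(1-bcq^{n-1}).
\end{align*}
By \eqref{eq:rates}, we have $ac=-C$, $a+c=(1-q)A-1+C$, and $b=-w$. Hence
\begin{align*}
(1-q)f_n&=(1-q)Aq^n+(1-q^n)(1+Cwq^{n-1})+(\xi+Cq^n)(1-wq^n),\\
(1-abq^{n-1})(1-bcq^{n-1})&=(1-wq^{n-1})(1+Cwq^{n-1})+(1-q)Awq^{n-1}.
\end{align*}
Since $1-wq^n=(1-q)B_n$, this proves \eqref{eq:f} and the first formula in \eqref{eq:g}. The second formula follows from \eqref{eq:w}.
\end{proof}

Let $J=(J_{i,j})_{i,j\ge0}$ be the tridiagonal matrix with
\[
J_{n,n+1}=1,\qquad J_{n,n}=f_n,\qquad J_{n,n-1}=g_n.
\]
Multiplying the expansion of $x^n$ by $x$ gives
\begin{equation}\label{eq:production}
\sigma_{n+1,k}=\sum_j\sigma_{n,j}J_{j,k},\qquad (\sigma_{0,0},\sigma_{0,1},\dots)=(1,0,0,\dots).
\end{equation}
For $0\le r\le s$, let $D_{r,s}$ be the principal minor of $J$ on $\{r,\dots,s\}$, and put $D_{r,r-1}=1$.

\section{A combinatorial formula for $M_{\lambda,\mu}$}\label{sec:formula}

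\subsection{Main results}

For $F\in\mathbb R[\xi,q]$, we write $F\succeq0$ if all coefficients of $F$ are nonnegative. By \eqref{eq:production}, if $\delta=0$, then $\sigma_{n,k}$ is a polynomial in $\xi$ and $q$ of degree at most $n-k$ in $\xi$. By \eqref{eq:symmetry}, the same is true if $\gamma=0$.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta>0$ and $\gamma,\delta\ge0$ be real numbers with $\gamma\delta=0$. The following are equivalent.
\begin{enumerate}
\item The rates satisfy $\alpha\beta(\alpha+\beta+\gamma+\delta)\ge(\alpha+\delta)(\beta+\gamma)$.
\item Every minor of the Hankel matrix $(Z_{i+j})_{i,j\ge0}$ has nonnegative coefficients in $\xi$ and $q$.
\item We have $Z_2-Z_1^2\succeq0$.
\end{enumerate}
If these conditions hold, then $M_{\lambda,\mu}\succeq0$ for all $m\ge1$ and all $\lambda,\mu\in\Par_m$.
\end{theorem}

When $\gamma=\delta=0$, we can keep the rates as indeterminates at the cost of one additional generator.

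\begin{theorem}\label{thm:semiring}
Let $\gamma=\delta=0$, and put $\kappa=\alpha+\beta+q-1$. For all $\lambda,\mu\in\Par_m$, the numerator $(\alpha\beta)^{|\lambda|-|\mu|}M_{\lambda,\mu}$ can be written as a polynomial in $\xi,\alpha,\beta,q,\kappa$ with nonnegative integer coefficients.
\end{theorem}

Both theorems come from explicit formulas. In the rest of this section, we assume that $\delta=0$.

\subsection{Paths with stacks}

A \emph{Motzkin path} is a lattice path with up steps $(1,1)$, level steps $(1,0)$, and down steps $(1,-1)$ that never goes below height $0$. For $\lambda,\mu\in\Par_m$, let $\mathcal F(\lambda,\mu)$ be the set of families $\pi=(\pi_1,\dots,\pi_m)$ of Motzkin paths with the following properties:
\begin{itemize}
\item $\pi_i$ runs from $(-(\lambda_i+m-i),\,0)$ to $(0,\,\mu_i+m-i)$;
\item $\pi_i$ is strictly above $\pi_{i+1}$ at every integer abscissa where both are defined.
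\end{itemize}
A \emph{stack} of $\pi$ is a maximal set of level steps that start at the same abscissa and have consecutive heights $r,r+1,\dots,s$. We give this stack the weight $D_{r,s}$, and we give a down step starting at height $n$ the weight $g_n$. Let $\wt(\pi)$ be the product of the weights of all stacks and all down steps of $\pi$.

\begin{proposition}\label{prop:paths}
For $\lambda,\mu\in\Par_m$, we have
\[
M_{\lambda,\mu}=\sum_{\pi\in\mathcal F(\lambda,\mu)}\wt(\pi).
\]
\end{proposition}

For example, if $m=2$, then
\[
M_{(1,1)}=D_{0,1},\qquad M_{(2,2)}=D_{0,1}^2+D_{0,0}^2\,g_2+g_1g_2.
\]

\subsection{Two formulas for the weight of a stack}

The first formula will be used for $\beta\le1$. We tile the interval $\{r,\dots,s\}$ with three kinds of tiles. An \emph{$X$-square} on $\{n\}$ has weight $X_n$, a \emph{$Y$-square} on $\{n\}$ has weight $Y_n$, and a \emph{$K$-domino} on $\{n-1,n\}$ has weight $K_n$. The weight of a tiling is the product of the weights of its tiles.

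\begin{proposition}\label{prop:tilings}
The minor $D_{r,s}$ is the total weight of the tilings of $\{r,\dots,s\}$ in which no $Y$-square is immediately followed by an $X$-square.
\end{proposition}

The second formula will be used for $\beta\ge1$. For $s\ge r-1$ and $s\ge n$, respectively, put
\begin{align*}
E_{r,s}&=\sum_{j=r}^{s+1}U_r'\cdots U_{j-1}'\,V_j\cdots V_s,\\
W_{n,s}&=Aq^n\,U_{n+1}\cdots U_s+Bz_n\,V_{n+1}\cdots V_s,
\end{align*}
where empty products equal $1$.

\begin{proposition}\label{prop:blocks}
With the convention $n_{p+1}=s+1$, we have
\begin{equation}\label{eq:blocks}
D_{r,s}=\sum_{p\ge0}\ \sum_{r\le n_1<\dots<n_p\le s}
E_{r,n_1-1}\prod_{i=1}^pW_{n_i,\,n_{i+1}-1}.
\end{equation}
\end{proposition}

\begin{example}
Let $\gamma=0$. Since $E_{0,0}=E_{0,1}=0$, formula \eqref{eq:blocks} gives
\[
D_{0,1}=W_{0,0}W_{1,1}+W_{0,1}=(A+\xi B)(qA+\xi B)+A+\xi^2Bw.
\]
Therefore
\[
(\alpha\beta)^2M_{(1,1)}=\alpha\beta^2+q\beta^2+(1+q)\xi\alpha\beta+\xi^2(\alpha^2\beta+q\alpha^2).
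\]
This agrees with the numerator of $P_2(0)$ listed in \cite[Section~2]{CKK}.
\end{example}

\section{Proofs of the main results}\label{sec:proof}

We first prove the three formulas of Section~\ref{sec:formula}, which are identities valid for all rates with $\delta=0$. We then determine the signs of their ingredients.

\subsection{Proof of Proposition~\ref{prop:paths}}

The following description of the minors of a tridiagonal matrix is well known.

\begin{lemma}\label{lem:tridiagonal}
Let $I=\{i_1<\dots<i_m\}$ and $I'=\{j_1<\dots<j_m\}$. Then
\[
J[I,I']=\prod_{p:\,i_p\ne j_p}J_{i_p,j_p}\ \prod_{\{r,\dots,s\}}D_{r,s},
\]
where the second product is over the maximal intervals of integers contained in $\{i_p:i_p=j_p\}$.
\end{lemma}

\begin{proof}
Suppose that $i_p<j_p$. If $k\le p\le l$ and $(k,l)\ne(p,p)$, then $j_l-i_k\ge2$, so $J_{i_k,j_l}=0$. The submatrix is therefore block triangular, with diagonal blocks indexed by $\{1,\dots,p-1\}$, $\{p\}$, and $\{p+1,\dots,m\}$. The same holds if $i_p>j_p$, by transposition. After all these blocks of size one have been split off, only principal submatrices remain. A principal submatrix of $J$ is the direct sum of the submatrices on the maximal intervals of its index set.
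\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
Let $N=\{\lambda_i+m-i\}$ and $L=\{\mu_i+m-i\}$, so that $M_{\lambda,\mu}=\sigma[N,L]$. We use induction on $\sum_{n\in N}(n+1)$. For $m=0$, both sides equal $1$.

Suppose that $0\in N$. By \eqref{eq:production}, the minor equals $\sigma[N\setminus\{0\},L\setminus\{0\}]$ if $0\in L$, and it vanishes otherwise. The sum over families behaves in the same way, since $\pi_m$ has no steps and must be the single point $(0,0)$.

Suppose that $0\notin N$, and let $N-1=\{n-1:n\in N\}$. By \eqref{eq:production} and the Cauchy--Binet formula,
\[
\sigma[N,L]=\sum_{|I|=m}\sigma[N-1,I]\,J[I,L].
\]
Consider the steps that join the heights in $I$ at abscissa $-1$ to the heights in $L$ at abscissa $0$, in order. By Lemma~\ref{lem:tridiagonal}, the minor $J[I,L]$ vanishes unless all of them are Motzkin steps. In that case, it is the product of the weights of their stacks and down steps. Thus the displayed identity is the decomposition of the families according to their last steps.
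\end{proof}

\subsection{Proofs of Propositions~\ref{prop:tilings} and \ref{prop:blocks}}

Expanding the determinant shows that $D_{r,s}$ is the total weight of the tilings of $\{r,\dots,s\}$ by squares and dominoes, where a square on $\{n\}$ has weight $f_n$ and a domino on $\{n-1,n\}$ has weight $-g_n$. We combine this expansion with a classical evaluation.

\begin{lemma}\label{lem:LU}
Give a square on $\{n\}$ the weight $x_n+y_n$, and give a domino on $\{n-1,n\}$ the weight $-y_{n-1}x_n$. Then the total weight of the tilings of $\{r,\dots,s\}$ is
\[
e_{r,s}=\sum_{j=r}^{s+1}x_r\cdots x_{j-1}\,y_j\cdots y_s.
\]
Moreover, $e_{r,s}-x_re_{r+1,s}=y_r\cdots y_s$ for $r\le s$.
\end{lemma}

\begin{proof}
The last identity is immediate from the sum defining $e_{r,s}$. Applying it twice gives, for $r<s$,
\[
e_{r,s}=x_re_{r+1,s}+y_r(e_{r+1,s}-x_{r+1}e_{r+2,s}).
\]
This is the recurrence obtained by removing the first tile. The initial values $e_{s+1,s}=1$ and $e_{s,s}=x_s+y_s$ also agree.
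\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tilings}]
By \eqref{eq:g}, we may split each domino into a $K$-domino and a domino of weight $-Y_{n-1}X_n$. Fix the positions of the $K$-dominoes. On each maximal interval that they leave uncovered, Lemma~\ref{lem:LU} applies with $(x_n,y_n)=(X_n,Y_n)$. It leaves the tilings that consist of some $X$-squares followed by some $Y$-squares, as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
By \eqref{eq:UV}, we have the two identities
\begin{equation}\label{eq:two-ways}
f_n^\circ:=U_n'+V_n=V_n'+U_n,\qquad
g_n^\circ:=V_{n-1}U_n'=U_{n-1}V_n'.
\end{equation}
Substituting $B_n=B+w[n]$ into \eqref{eq:f} and \eqref{eq:g} gives
\begin{equation}\label{eq:marked}
f_n=f_n^\circ+Aq^n+Bz_n,\qquad
g_{n+1}=g_{n+1}^\circ+Aq^nV_{n+1}'+Bz_nU_{n+1}'.
\end{equation}
Accordingly, we split each square and each domino into a \emph{plain} tile, of weight $f^\circ_n$ or $-g^\circ_{n+1}$, and a \emph{marked} tile, which carries the remaining terms.

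By \eqref{eq:two-ways}, Lemma~\ref{lem:LU} applies to the plain tiles in two ways, with $(x_n,y_n)=(U_n',V_n)$ and with $(x_n,y_n)=(V_n',U_n)$. Hence the plain tilings of $\{r,\dots,s\}$ have total weight $E_{r,s}$, and
\begin{equation}\label{eq:E}
E_{r,s}-U_r'E_{r+1,s}=V_r\cdots V_s,\qquad
E_{r,s}-V_r'E_{r+1,s}=U_r\cdots U_s.
\end{equation}

Now fix the left endpoints $n_1<\dots<n_p$ of the marked tiles. The part of the tiling before $n_1$ contributes $E_{r,n_1-1}$. The rest splits into blocks $\{n,\dots,t\}=\{n_i,\dots,n_{i+1}-1\}$, each consisting of one marked tile followed by plain tiles. If $t=n$, the block contributes $Aq^n+Bz_n=W_{n,n}$. If $t>n$, then by \eqref{eq:marked} it contributes
\[
Aq^n\bigl(E_{n+1,t}-V_{n+1}'E_{n+2,t}\bigr)+Bz_n\bigl(E_{n+1,t}-U_{n+1}'E_{n+2,t}\bigr),
\]
which equals $W_{n,t}$ by \eqref{eq:E}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume that $\delta=0$, and put $\theta=1-C(B-1)$. A direct computation gives
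\begin{equation}\label{eq:theta}
\theta B-A(B-1)=\frac{\alpha\beta(\alpha+\beta+\gamma)-\alpha(\beta+\gamma)}{(\alpha\beta)^2}.
\end{equation}
Thus \eqref{eq:fan} is equivalent to $\theta B\ge A(B-1)$. By \eqref{eq:w}, we also have
\begin{equation}\label{eq:X}
X_n=[n-1]+\theta q^{n-1}+q^n(A+CB_{n-1})\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:signs}
Suppose that $\delta=0$ and that \eqref{eq:fan} holds. Then $g_n\succeq0$ for all $n\ge1$, and $D_{r,s}\succeq0$ for all $0\le r\le s$.
\end{lemma}

\begin{proof}
First let $\beta\ge1$. Then $w=(1-B)+Bq\succeq0$, so all the polynomials in \eqref{eq:UV} have nonnegative coefficients. The claims follow from the first formula in \eqref{eq:g} and from Proposition~\ref{prop:blocks}.

Now let $\beta\le1$, so that $B\ge1$. The inequality $\theta B\ge A(B-1)$ and the definition of $\theta$ give $0\le\theta\le1$. Hence $X_n\succeq0$ for all $n$, by \eqref{eq:X} and $X_0=A$. Clearly $Y_n\succeq0$ and $K_n\succeq0$. By Proposition~\ref{prop:tilings}, we obtain $D_{r,s}\succeq0$.

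It remains to consider
\[
g_n=z_{n-1}\bigl(X_nB_{n-1}-A(B-1)q^{n-1}\bigr).
\]
Since $X_nB_{n-1}\succeq0$, only the coefficient of $q^{n-1}$ in the second factor could be negative. By \eqref{eq:X}, the constant term of $X_n$ is $\theta$ for $n=1$ and $1$ for $n\ge2$. The coefficient of $q^{n-1}$ in $B_{n-1}$ is $B$. Therefore the coefficient of $q^{n-1}$ in $X_nB_{n-1}$ is at least $\theta B$, which is at least $A(B-1)$. Thus $g_n\succeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The symmetry \eqref{eq:symmetry} preserves \eqref{eq:fan}. On each minor in the theorem, it acts by replacing $\xi$ with $1/\xi$ and multiplying by a power of $\xi$. We may therefore assume that $\delta=0$.

Suppose that (1) holds. Proposition~\ref{prop:paths} and Lemma~\ref{lem:signs} show that $M_{\lambda,\mu}\succeq0$ for all $\lambda$ and $\mu$, which is the last assertion of the theorem. Let $\mathcal L$ be the linear functional with $\mathcal L(x^n)=Z_n$. Then $\mathcal L(P_0)=1$ and $\mathcal L(P_k)=0$ for $k\ge1$. By the three-term recurrence, $\mathcal L(P_kP_l)$ vanishes for $k\ne l$ and equals $g_1\cdots g_k$ for $k=l$. Hence
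\begin{equation}\label{eq:hankel}
Z_{i+j}=\sum_k\sigma_{i,k}\,\sigma_{j,k}\,g_1\cdots g_k.
\end{equation}
By the Cauchy--Binet formula, the Hankel minor with row set $I$ and column set $I'$ equals
\[
\sum_{|L|=|I|}\sigma[I,L]\,\sigma[I',L]\prod_{k\in L}g_1\cdots g_k.
\]
Every factor here has nonnegative coefficients, so (2) holds.

Since $Z_0=1$, statement (3) is a special case of (2). Finally, \eqref{eq:hankel} gives $Z_2-Z_1^2=g_1$. By \eqref{eq:g} and \eqref{eq:X}, the coefficient of $\xi^1q^0$ in $g_1$ is $\theta B-A(B-1)$. By \eqref{eq:theta}, statement (3) implies (1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:semiring}}

Let $\gamma=\delta=0$. Then $C=0$, so $z_n=\xi$, $U_n=U_n'=[n]$, and $V_n=\xi w[n]$. The first formula in \eqref{eq:g} becomes
\begin{equation}\label{eq:g-kappa}
(\alpha\beta)^2g_n=\xi\alpha\beta\,[n]\bigl(\alpha\beta[n-1]+\kappa q^{n-1}\bigr).
\end{equation}
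We claim that
\begin{equation}\label{eq:D-positive}
(\alpha\beta)^{s-r+1}D_{r,s}\in\mathbb Z_{\ge0}[\xi,\alpha,\beta,q].
\end{equation}

Read the terms of \eqref{eq:blocks} as words in the letters $\mathsf A,\mathsf B,\mathsf U,\mathsf V$, with positions $r,\dots,s$. In position $n$, these letters have weights $Aq^n$, $\xi B$, $[n]$, and $\xi w[n]$, respectively. The words that occur consist of a prefix $\mathsf U^i\mathsf V^j$ followed by blocks of the form $\mathsf A\mathsf U^k$ or $\mathsf B\mathsf V^k$.

Group the words according to the positions of the letters $\mathsf A$ and of the letters $\mathsf U$. Within a group, each maximal interval of remaining positions is filled arbitrarily with $\mathsf B$ and $\mathsf V$, except that its first letter must be $\mathsf B$ if an $\mathsf A$ occurs earlier in the word. Every unrestricted position $n$ thus contributes $\xi(B+w[n])=\xi B_n$. Consequently, $D_{r,s}$ is a sum of products of $s-r+1$ factors, each of the form
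\[
Aq^n,\qquad [n],\qquad \xi B,\qquad\text{or}\qquad \xi([n]+Bq^n).
\]
After multiplication by $\alpha\beta$, each factor lies in $\mathbb Z_{\ge0}[\xi,\alpha,\beta,q]$. This proves \eqref{eq:D-positive}.

In a family $\pi\in\mathcal F(\lambda,\mu)$, the number of level steps plus twice the number of down steps is $|\lambda|-|\mu|$. The theorem now follows from Proposition~\ref{prop:paths}, \eqref{eq:g-kappa}, and \eqref{eq:D-positive}. \qed

\section{Two obstructions}\label{sec:obstructions}

In this section, we show that two natural strengthenings of the known and conjectured positivity are false. Both fail already for $\gamma=\delta=0$, which we assume throughout.

\subsection{Planar networks}

Consider the one-row and one-column numerators
\[
\widetilde\sigma_{n,k}=(\alpha\beta)^{n-k}\sigma_{n,k},\qquad
\widetilde\nu_{n,k}=(-\alpha\beta)^{n-k}\nu_{n,k}.
\]
By a \emph{compatible network} we mean a finite acyclic directed graph with weighted edges and with vertices $u_0,u_1,u_2,v_0,v_1,v_2$, such that every path from $u_2$ to $v_0$ shares a vertex with every path from $u_1$ to $v_1$. This includes every finite acyclic network drawn in a disk with $u_0,u_1,u_2,v_2,v_1,v_0$ on the boundary in this cyclic order. The $(n,k)$ entry of its \emph{path matrix} is the total weight of the paths from $u_n$ to $v_k$.

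\begin{theorem}\label{thm:no-network}
Fix a real number $q\ge0$. Neither $(\widetilde\nu_{n,k})_{n,k=0}^2$ nor $(\widetilde\sigma_{n,k})_{n,k=0}^2$ is the path matrix of a compatible network with edge weights in $\mathbb R_{\ge0}[\xi,\alpha,\beta]$.
\end{theorem}

By specialization, the numerators in all six variables do not come from such a network with weights in $\mathbb R_{\ge0}[\xi,\alpha,\beta,\gamma,\delta,q]$ either.

\begin{proof}
Both matrices have diagonal entries $1$. By Lemma~\ref{lem:recurrence},
\begin{align*}
\widetilde\nu_{1,0}=\widetilde\sigma_{1,0}&=\beta+\xi\alpha,\\
\widetilde\nu_{2,1}=\widetilde\sigma_{2,1}&=(1+q)(\beta+\xi\alpha)+\alpha\beta+\xi\alpha\beta,\\
\widetilde\nu_{2,0}&=q\beta^2+(1+q)\xi\alpha\beta+q\xi^2\alpha^2+\alpha\beta^2+\xi^2\alpha^2\beta,\\
\widetilde\sigma_{2,0}&=\beta^2+(1+q)\xi\alpha\beta+\xi^2\alpha^2+\xi\alpha\beta^2+\xi\alpha^2\beta.
\end{align*}
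Suppose that a compatible network has path matrix $(\widetilde\nu_{n,k})$. Replacing edges by parallel edges, we may assume that each weight is a positive multiple of a monomial. We ignore these positive constants. Fix a path $\rho$ from $u_1$ to $v_1$. Since $\widetilde\nu_{1,1}=1$, all edges of $\rho$ have constant weight.

Choose paths $\pi$ and $\pi'$ from $u_2$ to $v_0$ with weights $\alpha\beta^2$ and $\xi^2\alpha^2\beta$. Cut each of them into a head and a tail at a vertex that it shares with $\rho$. A head followed by a final segment of $\rho$ is a path from $u_2$ to $v_1$, so the weight of the head is a monomial of $\widetilde\nu_{2,1}$. Similarly, the weight of the tail is a monomial of $\widetilde\nu_{1,0}$. This forces the weights of the head and tail to be
\[
(\alpha\beta,\ \beta)\quad\text{for }\pi,\qquad
(\xi\alpha\beta,\ \xi\alpha)\quad\text{for }\pi'.
\]
One of the two cut vertices lies weakly before the other on $\rho$. Follow the head ending at the earlier vertex, then $\rho$, and then the tail starting at the later vertex. Since the graph is acyclic, this is a path from $u_2$ to $v_0$. Its weight is $\xi\alpha^2\beta$ or $\xi\alpha\beta^2$. Neither monomial occurs in $\widetilde\nu_{2,0}$, which is a contradiction.

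For $(\widetilde\sigma_{n,k})$, start instead from paths of weights $\xi\alpha\beta^2$ and $\xi\alpha^2\beta$. They must split as $(\xi\alpha\beta,\beta)$ and $(\alpha\beta,\xi\alpha)$. The same construction gives a path of weight $\xi^2\alpha^2\beta$ or $\alpha\beta^2$, and neither monomial occurs in $\widetilde\sigma_{2,0}$.
\end{proof}

\subsection{Monomial symmetric polynomials}

Schur polynomials $s_\lambda$ are nonnegative combinations of monomial symmetric polynomials. One might therefore hope to prove Conjecture~\ref{conj:rains} for $\gamma=\delta=0$ by showing that the linear map $s_\lambda\mapsto M_\lambda$ sends each monomial symmetric polynomial into $\mathbb Z_{\ge0}[\xi,A,B,q]$. In two variables, $x_1^4+x_2^4=s_{(4,0)}-s_{(3,1)}$, so the next proposition rules this out.

\begin{proposition}
The coefficient of $\xi^2A^2B^2q$ in $M_{(4,0)}-M_{(3,1)}$ is $-1$.
\end{proposition}

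\begin{proof}
The terms of highest total degree in $A$ and $B$ of $f_n$ and $g_n$ are
\[
(A+\xi B)q^n\qquad\text{and}\qquad -\xi AB\,q^{n-1}(1-q^n).
\]
By \eqref{eq:production}, the polynomial $\sigma_{n,k}$ has degree at most $n-k$ in $A$ and $B$. Its part of degree $n-k$ is
\[
\sum_{i+j=n-k}\frac{(q;q)_n}{(q;q)_i(q;q)_j(q;q)_k}\,A^i(\xi B)^j.
\]
Indeed, for this expression the recurrence \eqref{eq:production} reduces to the identity
\[
1-q^{i+j+k}=(1-q^k)+q^k(1-q^i)+q^k(1-q^j)-q^k(1-q^i)(1-q^j).
\]
We have $M_{(4,0)}-M_{(3,1)}=\sigma_{5,1}-\sigma_{4,1}\sigma_{1,0}+\sigma_{4,0}$. Its coefficient of $\xi^2A^2B^2$ is therefore
\[
[5]\qbinom42-2[4][3]+\qbinom42\equiv(1+2q)-2(1+2q)+(1+q)=-q\pmod{q^2}.\qedhere
\]
\end{proof}

\end{document}
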